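\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\de{\delta}
\def\ep{\epsilon}
\def\ve{\varepsilon_0}
\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\les{\lesssim}
\def\K{\mathcal K}
\def\C{\mathcal C}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\A{\mathsf A}
\def\R{\mathbb R}
\def\nb{\bar\nabla}

\begin{document}

\title{On the critical exponent of the 3D quasilinear wave equation
$-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$\\
with short pulse initial data on a convex front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
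We consider the equation $-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$, $p\ge2$, with outgoing short pulse data of width $\de$ and amplitude $\de^{2-\ve}$ carried by an arbitrary smooth closed convex surface $\Sigma\subset\R^3$. We show that the critical exponent is
\[
p_c(\Sigma)=\frac{2-2/m}{1-\ve},
\]
where $m\in\{2,4,\dots,\infty\}$ is the highest order of contact of $\Sigma$ with its tangent planes. For $p>p_c(\Sigma)$ the smooth solution is global. For $p<p_c(\Sigma)$ every pulse which is nonzero at a flattest point blows up, and for finite $m$ blowup also occurs at $p=p_c(\Sigma)$. The theorem of Ding, Lu and Yin is the case of the round sphere, and their two outgoing constraints are replaced by a single weaker one. If $\Sigma$ is analytic and not a sphere, $p\ge3$ and $\ve$ is small, then global existence requires neither convexity nor an outgoing constraint.
\end{abstract}

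\noindent{\bf Keywords:} Short pulse initial data, critical exponent, convex front, diffraction, global existence, blowup

\noindent{\bf Mathematical Subject Classification:} 35L05, 35L72

\tableofcontents

\section{Introduction}

We study large smooth solutions of
\begin{equation}\label{eq}
-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0,\qquad t\ge1,\quad x\in\R^3,
\end{equation}
where $p\ge2$ is an integer. Small multiples of fixed compactly supported data give global solutions (see \cite[Chapter 6]{H}). This can fail for the short pulse data introduced by Christodoulou \cite{C09}: for $p=2$, Miao and Yu \cite{MY} constructed incoming pulses which form shocks.

Ding, Lu and Yin \cite{DLY} considered the data
\begin{equation}\label{sphere}
(\phi,\p_t\phi)(1,x)=\Big(\de^{2-\ve}\phi_0\big(\tfrac{|x|-1}{\de},\tfrac{x}{|x|}\big),\
\de^{1-\ve}\phi_1\big(\tfrac{|x|-1}{\de},\tfrac{x}{|x|}\big)\Big),\qquad 0<\ve<1,
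\end{equation}
subject to the outgoing constraints
\begin{equation}\label{old}
(\p_t+\p_r)^k\phi(1,x)=O(\de^{2-\ve}),\qquad k=1,2.
\end{equation}
For $p>\frac1{1-\ve}$ and small $\de$ they proved global existence, with $|\p\phi|\le C\de^{1-\ve}t^{-1}$. For $p\le\frac1{1-\ve}$, Lu and Yin \cite{LY} proved shock formation under a condition on the profile. Related results were obtained for semilinear systems in \cite{MPY}, and for quasilinear equations with null conditions in dimensions four and two in \cite{DXY4,DXY2,DXYb}. In all these works the pulse is carried by a round sphere or a circle, and the proofs use the rotation vector fields. Pulses on general curved fronts have been studied on bounded time intervals by nonlinear geometric optics, see \cite{AR}.

Our aim is to determine how the critical exponent depends on the front. Let $K\subset\R^3$ be the closure of a bounded domain with smooth connected boundary $\Sigma$. Let $d(x)$ be the signed distance to $\Sigma$, positive outside $K$. For $x$ near $\Sigma$, let $\om(x)$ be the nearest point of $\Sigma$. We prescribe
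\begin{equation}\label{data}
(\phi,\p_t\phi)(1,x)=\Big(\de^{2-\ve}\phi_0\big(\tfrac{d(x)}{\de},\om(x)\big),\
\de^{1-\ve}\phi_1\big(\tfrac{d(x)}{\de},\om(x)\big)\Big).
\end{equation}
The profiles $\phi_0(s,\om),\phi_1(s,\om)\in C_0^\infty((-1,0)\times\Sigma)$ may depend on $\de$, but are bounded in every $C^k$. Our outgoing constraint is
\begin{equation}\label{out}
\eta:=\de^{-\ve}\|\phi_1+\p_s\phi_0\|_{C^{10}}\le
\begin{cases}\eta_0,&p\ge3,\\ \de^{\kappa},&p=2,\end{cases}
\end{equation}
where $\eta_0>0$ is a sufficiently small constant and $\kappa>0$ is any fixed number. It holds, for instance, if $\phi_1=-\p_s\phi_0$.

Suppose that $K$ is convex. Near $\om\in\Sigma$, write $\Sigma$ as a graph over its tangent plane, and let $m(\om)\in\{2,4,\dots,\infty\}$ be the order of vanishing of the graph function at $\om$. The function $m(\cdot)$ is upper semicontinuous, so we may set
\[
m=\max_{\om\in\Sigma}m(\om),\qquad p_c(\Sigma)=\frac{2-2/m}{1-\ve}.
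\]

\begin{theorem}\label{T1}
Let $K$ be convex and $p>p_c(\Sigma)$. Under \eqref{out}, for small $\de>0$ the problem \eqref{eq}, \eqref{data} has a global solution $\phi\in C^\infty([1,\infty)\times\R^3)$, and
\[
|\p\phi|\le C\de^{1-\ve}(1+\de^{1-2/m}t)^{-1/2}(1+\de t)^{-1/2}+C\eta\,t^{-1}
\]
with $C$ independent of $\de$. If the Gaussian curvature of $\Sigma$ is positive, then $|\p\phi|\le C(\de^{1-\ve}+\eta)t^{-1}$. The same conclusions hold for every equation
\begin{equation}\label{gen}
(\p_t^2-\Delta)\phi=Q(\phi):=G^{\al\beta}(\p\phi)\p^2_{\al\beta}\phi,\qquad
G^{\al\beta}\in C^\infty,\quad G^{\al\beta}(\xi)=O(|\xi|^p)\ \text{ as }\xi\to0.
\end{equation}
\end{theorem}

The exponent $p_c(\Sigma)$ is optimal for each convex surface.

\begin{theorem}\label{T2}
Let $K$ be convex and $m(\om_0)=m$. Assume that $\phi_0$ is independent of $\de$, that $\phi_0(\cdot,\om_0)\not\equiv0$, and that $\phi_1+\p_s\phi_0\to0$ uniformly as $\de\to0$.
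\begin{itemize}
\item[(1)] If $p<p_c(\Sigma)$, there is $C>0$ such that for all small $\de$ the problem \eqref{eq}, \eqref{data} has no smooth solution on $[1,1+C\de^{1-p(1-\ve)}]\times\R^3$.
\item[(2)] If $p=p_c(\Sigma)$ and $m<\infty$, the same is true for the profiles $M(\phi_0,\phi_1)$, for each sufficiently large constant $M$.
\end{itemize}
\end{theorem}

For non-spherical fronts and small $\ve$, both convexity and \eqref{out} can be dropped.

\begin{theorem}\label{T3}
Let $\Sigma$ be real analytic and not a round sphere; $K$ need not be convex. There is $\gamma=\gamma(\Sigma)>0$ such that, if $p\ge3$ and $\ve<\gamma\frac{p-2}{p+1}$, then for arbitrary profiles $(\phi_0,\phi_1)$ and small $\de$ the problem \eqref{gen}, \eqref{data} has a global smooth solution.
\end{theorem}

\begin{remark}
For finite $m$, global existence for all profiles satisfying \eqref{out} therefore holds if and only if $p>p_c(\Sigma)$. For $p=2$ this condition reads $\ve<1/m$. One has $p_c(\Sigma)=\frac1{1-\ve}$ exactly when the mean curvature of $\Sigma$ never vanishes; the Gaussian curvature is allowed to vanish. Every even $m$ occurs, as $(x^1)^m+(x^2)^m+(x^3)^m=1$ shows.
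\end{remark}

\begin{remark}
On the sphere, \eqref{old} implies $\eta=O(\de^{1-\ve})$ (see the Appendix). Hence Theorem \ref{T1} contains the theorem of \cite{DLY}, including the decay rate. Condition \eqref{out} has no second order part, and for $p\ge3$ it allows $(\p_t+\p_r)\phi(1,x)$ to have size $\eta_0\de$ in place of $\de^{2-\ve}$. The scale $\de$ is the natural limit: for the linear radial equation, an incoming part of size $\eta\de$ already produces values of $\p_t\phi$ of size $\eta$ at the origin.
\end{remark}

\begin{remark}
At $p=p_c(\Sigma)$ we do not treat small profiles or the case $m=\infty$. The range in Theorem \ref{T3} is not claimed to be optimal, and we do not determine the critical exponent for pulses which pass through caustics.
\end{remark}

Let us describe the ideas of the proofs. Near a flattest point, $\Sigma$ stays within distance $\de$ of a disc of radius $\de^{1/m}$. This part of the pulse travels like a plane wave, without decay, until diffraction sets in at time $\de^{2/m-1}$. A plane wave breaks after a time $\de^{1-p(1-\ve)}$, and these two times agree when $p=p_c(\Sigma)$.

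To follow the solution through diffraction we use weighted $L^\infty$ estimates for the retarded potential, in the spirit of John \cite{J}. The rotation fields are replaced by derivatives along the chords of the caps cut off from $K$ by planes. The use of caps is suggested by the work of Bruna, Nagel and Wainger \cite{BNW} on Fourier transforms of convex surfaces. The delay function in the retarded potential is convex, so one integration by parts yields decay behind the front, and this decay is enough for $p\ge2$. The resulting Picard iteration loses derivatives but gains a power of $\de$ at each step. As is usual in nonlinear geometric optics \cite{G}, we stop after finitely many steps and construct the remainder by energy estimates, here combined with Strichartz estimates. The incoming part of the data is placed in this remainder.

For Theorem \ref{T2}, a Lorentz boost reduces the problem to the stability of the blowup of a plane simple wave. Stability results of this kind are due to Alinhac \cite{A99} and to Speck, Holzegel, Luk and Wong \cite{SHLW}. We prove the version needed here using Alinhac's good unknown \cite{A89} and ghost weight \cite{A01}. As in Christodoulou's work \cite{C07}, the top order energy is allowed to blow up.

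Section \ref{S2} contains the rescaling and the geometry of caps. The linear pointwise estimates are proved in Section \ref{S3}, and are used in Section \ref{S4} to construct approximate solutions. Section \ref{S5} treats the remainder. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S6}, and Theorem \ref{T2} in Section \ref{S7}. We use the following notation.
\begin{itemize}
\item $\Box=\p_t^2-\Delta$, $\p=(\p_t,\nabla)$, and $\Box^{-1}$ is the retarded solution operator. Repeated indices are summed.
\item $R=\de^{-1}$ and $a=\de^{1-\ve}$.
\item $f\les h$ means $f\le Ch$ with $C$ independent of $\de$ and of the variables. The constant may depend on the number of derivatives taken, and on an arbitrarily small parameter $\ep>0$.
\end{itemize}

\section{Some preliminaries}\label{S2}

\subsection{Rescaling and vector fields}

In Sections \ref{S2}--\ref{S6} we work with $u(t,x)=R\,\phi\big(1+\frac{t-1}R,\frac xR\big)$. It solves
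\begin{equation}\label{resc}
\Box u=Q(u),\qquad (u,\p_tu)(1,x)=a\,(\phi_0,\phi_1)\big(Rd(x/R),\om(x/R)\big).
\end{equation}
We use Klainerman's vector fields \cite{K}, with the homogeneous ones divided by the size of the support (compare \cite{AP}):
\[
Z\in\big\{\p,\ R^{-1}(x^i\p_j-x^j\p_i),\ R^{-1}(t\p_i+x^i\p_t),\ R^{-1}(t\p_t+x\cdot\nabla)\big\}.
\]
The commutator $[\Box,Z]$ is $0$ or $2R^{-1}\Box$, and $[\p,Z]$ is a constant combination of the $R^{-1}\p$.

\begin{lemma}\label{KS}
$|f(t,x)|\les(1+t/R)^{-1}\sum_{|\al|\le3}\|Z^\al f(t)\|_{L^2}$.
\end{lemma}

\begin{proof}
For $t\le R$ this is Sobolev's inequality. Let $t\ge R$. For $|x|\ge t/2$, combine
\[
\|g\|_{L^\infty(\mathbb S^2)}\les\|g\|_{L^2(\mathbb S^2)}^{1/2}\|g\|_{H^2(\mathbb S^2)}^{1/2}
\le R\big(\|g\|_{L^2(\mathbb S^2)}+R^{-2}\|g\|_{H^2(\mathbb S^2)}\big)
\]
with the trace inequality $\varrho\|g(\varrho\,\cdot)\|_{L^2(\mathbb S^2)}\les\|g\|_{H^1(\R^3)}$. For $|x|\le 3t/4$ we have $|\p g|\les\frac Rt\sum|Zg|$. So for $|x|\le t/2$ it suffices to apply $\|g\|_{L^\infty}\les\|\nabla g\|_{H^1}$ to $g=\chi(x/t)f$, with a cutoff $\chi$.
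\end{proof}

The Strichartz estimates (see \cite{KT}) and Sobolev embedding give, for $2<\varrho<\infty$ and uniformly in $T$,
\begin{equation}\label{Str}
\|\p f\|_{L^\varrho([1,T];L^\infty)}\le C_\varrho\big(\|\p f(1)\|_{H^2}+\|\Box f\|_{L^1([1,T];H^2)}\big).
\end{equation}

\subsection{The geometry of caps}

From here to the end of Section \ref{S4}, $K$ is convex and $\K=RK$. Let $r(x)=\operatorname{dist}(x,\K)$, and let $\pi(x)$ be the point of $\K$ nearest to $x$. Put $\nu=\nabla r$ outside $\K$ and $\nu=0$ on $\K$, so that $x=\pi(x)+r(x)\nu(x)$. The function $r$ is convex. Outside $\K$, the Hessian $\nabla^2r(x)$ annihilates $\nu(x)$ and has the eigenvalues $\kappa_i/(1+\kappa_ir)$ in the principal directions of $\p\K$ at $\pi(x)$, where $\kappa_i\ge0$ are the principal curvatures. Hence it is bounded both by $1/r(x)$ and by the Hessian of the signed distance to $\p\K$ at $\pi(x)$.

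If $n$ is a unit vector or $n=0$, define the cap of height $\la$ and its set of chords by
\[
h(n)=\max_{k\in\K}n\cdot k,\qquad
\C(n,\la)=\{k\in\K:\ n\cdot k\ge h(n)-\la\},\qquad \B(n,\la)=\C(n,\la)-\C(n,\la).
\]
Let $T_1=R^{2-2/m}$. Let $T_2=R$ if $\Sigma$ has positive Gaussian curvature, and $T_2=R^2$ otherwise. Thus $R\le T_1\le T_2\le R^2$.

\begin{lemma}\label{size}
For $|n|=1$ and $\la\ge1$, the projection of $\C(n,\la)$ to $n^\perp$ lies in a rectangle with sides $C\sqrt{T_1\la}$ and $C\sqrt{T_2\la}$.
\end{lemma}

\begin{proof}
Let $E$ be the projection of the corresponding cap of $K$, whose height is $\la/R$. It is convex and has bounded diameter, which settles the case $m=\infty$. Let $m<\infty$. Take as origin a point of $\Sigma$ with normal $n$, and write $\Sigma$ near it as the graph of $-f$ over $n^\perp$. For a small fixed $c$, the set $cE\subset E$ lies in this chart, and $0\le f\le\la/R$ on $cE$. If the Gaussian curvature is positive, then $f(y)\gtrsim|y|^2$, and we are done.

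In general, compactness gives $\sum_{2\le|\al|\le m}|\p^\al f|\gtrsim1$ throughout the chart. If $cE$ contains a disc of radius $\varrho$, then Taylor's formula at its centre and the equivalence of norms on polynomials give $\varrho^m\les\la/R+\varrho^{m+1}$. Since $\varrho\les c$ is small, $\varrho\les(\la/R)^{1/m}$. The width of a planar convex set is at most three times its inradius, and $R(\la/R)^{1/m}\le\sqrt{T_1\la}$. The other side of the rectangle is $O(R)$.
\end{proof}

\begin{lemma}\label{compare}
Let $|n|=1$ and $\la\ge1$, or $n=0$ and $\la\ge R$. Suppose that $\pi(y)\in\C(n,\la)$ and $b\in\B(n,\la)$. Then
\begin{equation}\label{c1}
|b\cdot\nu(y)|\les R^\ep\la,\qquad\text{and}\qquad \nabla^2r(y)(b,b)\les R^\ep\la\quad\text{if }y\notin\K .
\end{equation}
Moreover, for $1\le\la'\le\la$ and $\xi\in\R^3$,
\begin{equation}\label{c2}
|b\cdot\xi|\les R^\ep\Big(\sqrt{\la/\la'}\sup_{b'\in\B(\nu(y),\la')}|b'\cdot\xi|+\la|\xi|\Big).
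\end{equation}
\end{lemma}

\begin{proof}
If $y\in\K$, then $\nu(y)=0$ and $b\in\B(0,\la')$, so there is nothing to prove. Otherwise $k=\pi(y)\in\p\K$, and it suffices to treat $b=k_1-k$ with $k_1\in\C(n,\la)$.

Let $0\le\chi\le1$ be a cutoff equal to $1$ near $\Sigma$ and supported where $d$ is smooth. Set $g(x)=R(\chi d)(x/R)$ and $f(\tau)=g(k+\tau b)$ for $0\le\tau\le1$. On $\K$ we have $-\operatorname{dist}(\cdot,\p\K)\le g\le0$. Since the segment from $k$ to $k_1$ lies in $\C(n,\la)$, it follows that $|f|\les\la$. Also $|f^{(N)}|\le C_NR$ for every $N$, because $|b|\les R$. Interpolation with $N\ge2/\ep$ gives
\[
|f'|+|f''|\le B\la\quad\text{on }[0,1],\qquad 1\le B\les R^\ep .
\]
As $f'(0)=b\cdot\nu(y)$ and $f''(0)\ge\nabla^2r(y)(b,b)$, this proves \eqref{c1}.

Now take $\tau=(\la'/(B\la))^{1/2}\le1$ and $k_2=k+\tau b-f(\tau)\nu(y)$. Then $k_2\in\K$, because $|f(\tau)|\le\operatorname{dist}(k+\tau b,\p\K)$. Since $f(0)=0$, we also have $\nu(y)\cdot(k_2-k)=\tau f'(0)-f(\tau)\ge-\la'$. Thus $k_2-k\in\B(\nu(y),\la')$. The identity $b=\tau^{-1}(k_2-k)+\tau^{-1}f(\tau)\nu(y)$ and the bound $|f(\tau)|\le B\la\tau$ give \eqref{c2}.
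\end{proof}

\section{Pointwise estimates for the linear wave equation}\label{S3}

Set
\[
q=t-r(x),\qquad D=\{t\ge R,\ q\ge1\},\qquad \nb=\nabla+\nu(x)\p_t,\qquad
A(t)=a\prod_{i=1}^2\Big(1+\frac t{T_i}\Big)^{-1/2}.
\]
On $D$ we measure first derivatives by
\[
\N f=q^{1/2}|\p_tf|+t^{1/2}|\nb f|+q^{-1/2}\sup_{b\in\B(\nu(x),q)}|b\cdot\nb f| .
\]
At each point this is a norm of $\p f$, so it obeys the product and chain rules as inequalities. Since $q\le t$,
\begin{equation}\label{gain}
|\p f|\les q^{-1/2}\N f .
\end{equation}

Fix $(t,x)\in D$ and put $n=\nu(x)$. For $y\in\R^3$ write
\[
\rho=|x-y|,\quad \theta=\frac{x-y}\rho,\quad t'=t-\rho,\quad q'=t'-r(y),\quad \Phi(y)=q-q'=\rho+r(y)-r(x).
\]
The delay $\Phi$ is convex, and it vanishes on the segment $[\pi(x),x]$. Since $r(x)=n\cdot x-h(n)$,
\begin{equation}\label{Phi}
\Phi(y)=\rho\,(1-n\cdot\theta)+r(y)\big(1-n\cdot\nu(y)\big)+\big(h(n)-n\cdot\pi(y)\big).
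\end{equation}
The three terms are nonnegative. Hence $\Phi(y)\le\la$ implies
\begin{equation}\label{sub}
\rho|\theta-n|^2\le2\la,\qquad r(y)|\nu(y)-n|^2\le2\la,\qquad \pi(y)\in\C(n,\la).
\end{equation}
If $\Phi(y)\le q$, then also $\rho\le t$. For $f\ge0$ supported in $D$, define
\[
I[f](t,x)=t^{1/2}\int(\rho^{-3/2}+\rho^{-2})f(t',y)\,dy .
\]

\begin{lemma}\label{volume}
Let $S\ge R$ and $j\ge1$, and let $f$ be the characteristic function of $\{S\le t\le2S,\ j\le q\le j+1\}$. Then $I[f](t,x)\les S\,A(t)/A(S)$.
\end{lemma}

\begin{proof}
We may assume $S\le t$ and $j\le q$. The integration is then restricted to $\la-1\le\Phi\le\la$, where $\la=\max(q-j,1)\in[1,q]$.

Let $S\ge t/4$. By \eqref{sub}, for fixed $\rho$ the set of $\theta$ with $\Phi\le\la$ has measure $O(\min(1,\la/\rho))$. Hence
\[
\int_{\Phi\le\la}(\rho^{-3/2}+\rho^{-2})\,dy\les\int_0^t(\rho^{1/2}+1)\min(1,\la/\rho)\,d\rho\les\la t^{1/2}.
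\]
By convexity, the homothety with centre $x$ and ratio $1-1/\la$ maps $\{\Phi\le\la\}$ into $\{\Phi\le\la-1\}$. So the layer $\la-1\le\Phi\le\la$ carries at most the fraction $3/\la$ of this integral. Thus $I[f]\les t$, as required.

Let $S<t/4$. Then $\rho\ge t/2$, so the kernel is $O(1/t)$. Moreover $y$ lies in the convex set $E=\{r(y)\le2S,\ \Phi\le\la\}$. The same homothety argument, now with centre $\pi(x)$, gives $I[f]\les|E|/(\la t)$. We claim that
\begin{equation}\label{vol}
|E|\les S\la\prod_{i=1}^2\min(t,T_i+S)^{1/2}.
\end{equation}
If $n=0$, then $\rho\le\la$ on $E$, so $|E|\les\min(\la,S)^3\le\la S^2$, which suffices. Let $|n|=1$. Write $y=\pi(y)+r(y)\nu(y)$ and use \eqref{sub} and Lemma \ref{size}: the projection of $E$ to $n^\perp$ lies in a rectangle with sides $C\sqrt{(T_i+S)\la}$. Writing $y=x-\rho\theta$, we see that it also lies in a disc of radius $\sqrt{2t\la}$. As $E$ has diameter $O(S)$, \eqref{vol} follows. Finally $\min(t,T_i+S)\le2t(T_i+S)/(T_i+t)$, so the product in \eqref{vol} is at most $2tA(t)/A(S)$.
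\end{proof}

\begin{proposition}\label{key}
Let $F$ be smooth and supported in $D$. Then $v=\Box^{-1}F$ is supported in $D$, and
\[
|v|+R^{-\ep}\N v\les I\big[|F|+\N F\big].
\]
\end{proposition}

\begin{proof}
We have $4\pi v(t,x)=\int F(t',y)\rho^{-1}dy$. Since $q\ge q'$ and $\rho\le t$, this gives the support property and the bound for $|v|$. Below, $F$, $F_t$, $\nb F$ and $\N F$ are evaluated at $(t',y)$, and we only consider $y$ with $(t',y)\in D$. For such $y$, \eqref{sub} and Lemma \ref{compare} apply with $\la=q$. Since $\Phi\le2r(y)+\operatorname{diam}\K$, there is a constant $C_0\ge1$ with
\begin{equation}\label{qt}
q\le C_0t'.
\end{equation}
Therefore \eqref{c2}, with $\la'=q'$, gives
\begin{equation}\label{bF}
|b\cdot\nb F|\les R^\ep q^{1/2}\N F\qquad\text{for }b\in\B(n,q).
\end{equation}

\textbf{Step 1. A vector field transversal to the level sets of $\Phi$.}
Let $\Pi(y)$ be the point of the segment $[\pi(x),x]$ nearest to $y$, and let $V(y)=y-\Pi(y)$. We write $Vf=V\cdot\nabla_yf$. The field $V$ is Lipschitz, and
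\[
|\operatorname{div}V|\le3,\qquad (V\cdot\nabla)V=V,\qquad |V|\le\rho,\qquad V\Phi\ge\Phi .
\]
The last inequality holds because $\Phi$ is convex and $\Phi(\Pi(y))=0$. We claim that
\begin{equation}\label{Vdec}
V=b_0+e,\qquad b_0=\pi(y)-\pi(x)\in\B(n,q),\qquad |e|\les\sqrt{t'q}.
\end{equation}
If $n=0$, then $e=r(y)\nu(y)$ and $r(y)\le q$. If $|n|=1$, then $e=r(y)(\nu(y)-n)+(r(y)-l)n$, where $l$ is the point of $[0,r(x)]$ nearest to $n\cdot(y-\pi(x))$. By \eqref{Phi}, $0\le r(y)-n\cdot(y-\pi(x))\le q$. Also $0\le r(y)\le r(x)+q$. Hence $|r(y)-l|\le2q$. In both cases \eqref{Vdec} follows from \eqref{sub} and \eqref{qt}.

Next, $V=-\rho\theta+l'n$ with $0\le l'\le\rho$, so $|V\times\theta|\le\rho|n-\theta|\le\sqrt{2\rho q}$. Consequently
\begin{equation}\label{Vrho}
\nabla^2\rho(V,V)\le2q,\qquad |V\theta|\le\sqrt{2q/\rho}.
\end{equation}
Let $c=1/(2C_0)$. In the region $q'\le cq$ we have $r(y)\ge t'/2$ and $2\rho\ge\Phi\ge q/2$, so $\Phi$ is smooth there. In this region, \eqref{c1}, \eqref{bF}--\eqref{Vrho} and $\nabla^2r\le1/r$ give
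\begin{equation}\label{Vest}
\nabla^2r(V,V)\les R^\ep q,\qquad \frac1{V\Phi}+\Big|V\Big(\frac1{V\Phi}\Big)\Big|\les\frac{R^\ep}q,\qquad
|V\cdot\nb F|\les R^\ep q^{1/2}\N F .
\end{equation}
For the second bound we used $V(V\Phi)=V\Phi+\nabla^2\Phi(V,V)$.

\textbf{Step 2. Integration by parts.}
Let $w(y)$ be a weight which is smooth where $q'\le cq$. We show that
\begin{equation}\label{ibp}
\Big|\int\frac{wF_t}\rho\,dy\Big|\les R^\ep q^{-1/2}\int\big(|w|+\mathbf 1_{\{q'\le cq\}}|Vw|\big)\frac{|F|+\N F}\rho\,dy .
\end{equation}
Let $\psi=\psi(q'/q)$ be a cutoff equal to $1$ for $q'\le cq/2$ and to $0$ for $q'\ge cq$. On the support of $1-\psi$ we have $|F_t|\les q^{-1/2}\N F$, which suffices. For the remaining part we use
\[
\nabla_y\big[F(t-\rho,y)\big]=\nb F-F_t\nabla\Phi .
\]
Taking the product with $V$ and integrating by parts, we obtain
\[
\int\frac{\psi wF_t}\rho\,dy=\int\frac{\psi w\,V\cdot\nb F}{\rho\,V\Phi}\,dy+\int F\operatorname{div}\Big(\frac{\psi wV}{\rho\,V\Phi}\Big)dy .
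\]
Since $V\Phi\ge q/2$, $|V\psi|\les V\Phi/q$ and $|V\rho|\le\rho$, \eqref{ibp} follows from \eqref{Vest}.

\textbf{Step 3. The three terms of $\N v$.}
The choice $w=1$ bounds $q^{1/2}|\p_tv|$. Differentiating the kernel gives
\[
4\pi\nb v=\int\Big(\frac{(n-\theta)F_t}\rho-\frac{\theta F}{\rho^2}\Big)dy .
\]
For $w=n-\theta$ we have $|w|+|Vw|\les\sqrt{q/\rho}$ by \eqref{sub} and \eqref{Vrho}. So \eqref{ibp} bounds $t^{1/2}|\nb v|$.

Finally let $b\in\B(n,q)$. Since $\nabla v=\Box^{-1}\nabla F$,
\[
4\pi\,b\cdot\nb v=\int\frac{b\cdot\nb F+wF_t}\rho\,dy,\qquad w=b\cdot\big(n-\nu(y)\big).
\]
Here $|w|\les R^\ep q$ by \eqref{c1}. Where $q'\le cq$, the Cauchy--Schwarz inequality, \eqref{c1} and \eqref{Vest} give $|Vw|=|\nabla^2r(V,b)|\les R^\ep q$. By \eqref{bF} and \eqref{ibp}, $q^{-1/2}|b\cdot\nb v|\les R^{2\ep}I[|F|+\N F]$. As $\ep$ is arbitrary, the proof is complete.
\end{proof}

For $p\ge2$ we have $SA(S)^p\le a^pT_1(1+S/R^2)^{-1}$. Summing Lemma \ref{volume} over $1\le j\le2S$ and $S=R,2R,4R,\dots$, we obtain
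\begin{equation}\label{sum}
I\big[\mathbf 1_DA^{p+1}q^{-1}\big]\les A(t)\sum_SSA(S)^p\log S\les a^pT_1(\log R)^2A(t).
\end{equation}
The condition $p>p_c(\Sigma)$ says exactly that
\begin{equation}\label{beta}
a^pT_1=R^{-\beta_0}\qquad\text{with}\quad\beta_0=p(1-\ve)-2+\tfrac2m>0 .
\end{equation}

\section{Construction of approximate solutions}\label{S4}

\begin{proposition}\label{approx}
Let $K$ be convex and $p>p_c(\Sigma)$. There is a smooth function $\bar u$ on $[1,\infty)\times\R^3$, supported in $|x|\le t+CR$, such that
\begin{gather*}
\sum_{|\al|\le12}|Z^\al\bar u|\les A(t),\qquad
\sum_{|\al|\le11}\big\|Z^\al\big(\Box\bar u-Q(\bar u)\big)\big\|_{L^1L^2}\les a,\\
\|\p(u-\bar u)(1)\|_{H^{10}}\les\eta+a .
\end{gather*}
\end{proposition}

\begin{proof}
\textbf{Step 1. Geometric optics for $t\le1+2R$.}
By convexity, $d$ and $\om$ are smooth on $\{d>-c\}$ for some $c>0$. Put
\[
\sigma=t-Rd(x/R),\qquad \tau=(t-1)/R,\qquad \om=\om(x/R).
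\]
By a \emph{pulse of size $\mu$} we mean a function $\mu\mathcal F(\sigma,\tau,x/R)$ for $0\le\tau\le2$, where $\mathcal F$ is bounded in $C^\infty$ and supported in $1\le\sigma\le2$. This class is preserved by the fields $Z$. A pulse of size $\mu$ has $L^2_x$ norm $O(\mu R)$. On $D$ it satisfies $\N(\mu\mathcal F)\les\mu$, because there $\sigma=q$, $\nb q=0$, and all chords have length $O(R)$.

Let $l=(1,-\nabla d(\om))$ and $H(\tau,\om)=(\Delta d)(\om+\tau\nabla d(\om))$. Define $\U(\sigma,\tau,\om)$ by
\begin{equation}\label{prof}
2\p_\tau\U+H\U=R\int_0^{\p_\sigma\U}G^{\al\beta}(a\xi l)\,l_\al l_\beta\,d\xi,\qquad \U|_{\tau=0}=\phi_0(1-\sigma,\om).
\end{equation}
As a function of $(\p_\sigma\U,\om)$, the right side is $O(a^pR)=o(1)$ in $C^\infty_{\rm loc}$, and it vanishes to order $p+1$ at $\p_\sigma\U=0$. The method of characteristics gives a solution for $0\le\tau\le2$ which is bounded in $C^\infty$ and supported in $1\le\sigma\le2$.

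Let $U=a\,\U(\sigma,\tau,\om)$. We have $|\nabla d|=1$, $\nabla d\cdot\nabla\om=0$, $d(x/R)=\tau+(1-\sigma)/R$ and $a^p\le R^{-1}$. Hence, modulo pulses of size $aR^{-2}$,
\[
\Box U\equiv\frac aR\,\p_\sigma(2\p_\tau\U+H\U),\qquad
Q(U)\equiv a\,G^{\al\beta}(a\p_\sigma\U\,l)\,l_\al l_\beta\,\p_\sigma^2\U .
\]
By \eqref{prof}, $e_0=\Box U-Q(U)$ is a pulse of size $aR^{-2}$. Thus $\|Z^\al e_0\|_{L^1([1,1+2R];L^2)}\les a$. At $t=1$ we have $u=U$, and $\p_t(u-U)$ equals $a(\phi_1+\p_s\phi_0)$ up to a pulse of size $a/R$. Since $aR=\de^{-\ve}$, it follows that $\|\p(u-U)(1)\|_{H^{10}}\les\eta+a$.

Let $\chi(\tau)$ be a cutoff equal to $1$ for $\tau\le1$ and to $0$ for $\tau\ge2$. Set
\[
u_0=\chi U,\qquad F_0=\Box u_0-Q(u_0)-\chi e_0=[\Box,\chi]U+\chi Q(U)-Q(\chi U).
\]
Then $F_0$ is a pulse of size $a/R$ supported in $D$.

\textbf{Step 2. Iteration.}
For $j\ge0$ define
\[
u_{j+1}=u_0+\Box^{-1}\big(-F_0+Q(u_j)-Q(u_0)\big).
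\]
Each $u_j-u_0$ is supported in $D$, so $u_j$ has the same data as $U$. For $j\ge1$,
\begin{equation}\label{err}
\Box u_j-Q(u_j)=\chi e_0+Q(u_{j-1})-Q(u_j).
\end{equation}
Put $\|f\|_N=\sup_DA^{-1}\sum_{|\al|\le N}\big(|Z^\al f|+\N Z^\al f\big)$. Commuting with $Z^\al$ and using Proposition \ref{key} and Lemma \ref{volume}, we find for all $\al$ and $N$
\begin{equation}\label{first}
|Z^\al u_1|\les A(t),\qquad \|u_0\|_N+\|u_1\|_N\les R^\ep .
\end{equation}
Fix $\ep$ with $\ep<1-\ve$ and $(p+2)\ep\le\beta_0/4$.

Suppose that $\|f\|_{N+2}+\|g\|_{N+2}\les R^\ep$ and that $f-g$ is supported in $D$. For $|\al|\le N$,
\[
Z^\al\big(Q(f)-Q(g)\big)=\sum_{|\beta|\le N+1}\mathcal G_\beta\cdot\p Z^\beta(f-g).
\]
Here $\mathcal G_\beta$ is a smooth function of the quantities $\p Z^{\beta'}f$, $\p Z^{\beta'}g$, $|\beta'|\le N+1$, and it vanishes to order $p$ at the origin. By \eqref{gain}, each of these quantities is $O(R^\ep Aq^{-1/2})$, while $\N$ applied to it is $O(R^\ep A)$. The same bounds hold for $\p Z^\beta(f-g)$ with $\|f-g\|_{N+2}$ in place of $R^\ep$. Since $p\ge2$,
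\begin{equation}\label{nl}
\big|Z^\al(Q(f)-Q(g))\big|+\N Z^\al\big(Q(f)-Q(g)\big)\les R^{p\ep}A^{p+1}q^{-1}\|f-g\|_{N+2}.
\end{equation}
Now Proposition \ref{key}, \eqref{sum} and \eqref{beta} give
\[
\big\|\Box^{-1}(Q(f)-Q(g))\big\|_N\les R^{-3\beta_0/4}\|f-g\|_{N+2}.
\]
By induction on $j$, starting from \eqref{first},
\begin{equation}\label{contr}
\|u_{j+1}-u_j\|_N\le C_{j,N}R^{-j\beta_0/2}\qquad\text{for all }j\ge1\text{ and all }N .
\end{equation}
In particular $|Z^\al u_j|\les A(t)$ for each fixed $j$. Moreover $A\le\min(1,R^2/t)$ and $\|\mathbf 1_Dq^{-1}\|_{L^2_x}\les t$, so $\|\mathbf 1_DA^{p+1}q^{-1}\|_{L^1L^2}\les R^5$. By \eqref{err}, \eqref{nl} and \eqref{contr}, $\bar u=u_j$ has the required properties for a large $j$ independent of $\de$.
\end{proof}

\section{Energy estimates for the remainder}\label{S5}

Convexity is not used in this section.

\begin{proposition}\label{stab}
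There is $c_0>0$ with the following property. Let $\bar u$ be smooth on $[1,\infty)\times\R^3$ and supported in $|x|\le t+CR$. Set $e=\Box\bar u-Q(\bar u)$ and
\[
\bar M(t)=\sum_{|\al|\le11}\|\p Z^\al\bar u(t)\|_{L^\infty},\qquad
\mathcal E=\|\p(u-\bar u)(1)\|_{H^{10}}+\sum_{|\al|\le11}\|Z^\al e\|_{L^1L^2}.
\]
Assume that $\bar M\le c_0$ and $\int_1^\infty\bar M^pdt\le1$. If $p\ge3$, assume that $\mathcal E\le c_0$. If $p=2$, assume that $\mathcal E\le R^{-\kappa'}$ for a fixed $\kappa'\in(0,1)$, and that $R$ is large. Then \eqref{resc} has a global smooth solution, and
\[
|\p(u-\bar u)|\les\mathcal E\,(1+t/R)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $w=u-\bar u$ and
\[
E(t)=\sum_{|\al|\le10}\|\p Z^\al w(t)\|_{L^2},\qquad M(t)=\sum_{|\al|\le6}\|\p Z^\al w(t)\|_{L^\infty}.
\]
At $t=1$ the coefficients of $Z$ are bounded on the support, and $\|\p^\al e(1)\|_{L^2}\les\mathcal E$ for $|\al|\le10$ by the trace inequality in $t$. Computing time derivatives from the equation gives $E(1)\les\mathcal E$. On an interval of existence $[1,T]$ we make the bootstrap assumptions
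\begin{equation}\label{BA}
M\le c_0^{1/2},\qquad \int_1^TM^pdt\le1 .
\end{equation}

Apply $Z^\al$, $|\al|\le10$, to
\[
\big(\Box-G^{\mu\beta}(\p u)\p^2_{\mu\beta}\big)w=\big(G^{\mu\beta}(\p u)-G^{\mu\beta}(\p\bar u)\big)\p^2_{\mu\beta}\bar u-e .
\]
The commutator terms and the nonlinear terms on the right are bounded by products of at least $p+1$ factors $\p Z^\beta\bar u$ ($|\beta|\le11$) or $\p Z^\beta w$ ($|\beta|\le10$). At least one factor contains $w$, and at most one such factor has $|\beta|>6$. We put the highest factor containing $w$ in $L^2$ and obtain
\begin{multline*}
\sum_{|\al|\le10}\big\|\big(\Box-G^{\mu\beta}(\p u)\p^2_{\mu\beta}\big)Z^\al w\big\|_{L^2}+\sum_{|\al|\le9}\|\Box Z^\al w\|_{L^2}\\
\les(\bar M+M)^pE+\sum_{|\al|\le10}\|Z^\al e\|_{L^2}.
\end{multline*}
Also $|\p(G(\p u))|\les(\bar M+M)^p$. The energy inequality and Gronwall's lemma give $E\les\mathcal E$. Then Lemma \ref{KS} and \eqref{Str} give
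\[
M(t)\les\mathcal E(1+t/R)^{-1},\qquad \|M\|_{L^\varrho(1,T)}\le C_\varrho\,\mathcal E\quad(2<\varrho<\infty).
\]
For $p\ge3$ we take $\varrho=p$, and this improves \eqref{BA} if $c_0$ is small. For $p=2$ we use the first bound on $t\ge R^2$. On $t\le R^2$ we use the second bound and H\"older's inequality, with $1-2/\varrho=\kappa'/2$. This gives $\|M\|_{L^2}\les R^{\kappa'/2}\mathcal E\le R^{-\kappa'/2}$, which again improves \eqref{BA}. Thus $\p u$ stays small and $\p^2u$ stays bounded, and the solution is global by the continuation principle \cite[Chapter 6]{H}.
\end{proof}

\section{Global existence}\label{S6}

\subsection{Convex fronts}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\bar u$ from Proposition \ref{approx}. Then $\bar M\les A\le a$, and $\int\bar M^pdt\les a^pT_1\log R\to0$ by \eqref{beta}. Moreover $\mathcal E\les\eta+a$. By \eqref{out}, Proposition \ref{stab} applies. Since $a(1+t/R)^{-1}\le A(t)$, the solution is global and satisfies $|\p u|\les A(t)+\eta(1+t/R)^{-1}$. In the original variables these are the stated bounds.
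\end{proof}

\subsection{Non-spherical fronts without the outgoing constraint}

\begin{proof}[Proof of Theorem \ref{T3}]
We first find $\gamma\in(0,\frac12]$ such that, in the original variables,
\begin{equation}\label{area}
\operatorname{area}\{y:\ |y-x|=\rho,\ |d(y)|\le\de\}\les\rho\,\de^\gamma\qquad\text{for all }x\text{ and }\rho>0 .
\end{equation}
We use van der Corput's sublevel set estimate: if $f$ ranges over a $C^\infty$-bounded family on a compact surface patch, and $\sum_{|\al|\le k}|\p^\al f|\gtrsim1$, then $|\{|f|\le\mu\}|\les\mu^{1/k}$.

Let $\rho\le\rho_0$ with $\rho_0$ small. We may assume that $x$ is near $\Sigma$. On $\mathbb S^2$, the function $\theta\mapsto\rho^{-1}(d(x+\rho\theta)-d(x))$ is close in $C^2$ to the Morse function $\nabla d(x)\cdot\theta$. So the area is $O(\rho^2(\de/\rho)^{1/2})$.

The planes and the spheres of radius at least $\rho_0$ which meet a fixed compact neighbourhood of $\Sigma$ form a compact family. The restriction of $d$ to one of them cannot vanish to infinite order at any point, since by analyticity $\Sigma$ would then be that sphere or plane. By compactness the order of vanishing is bounded by some $k\ge2$. Thus \eqref{area} holds with $\gamma=1/k$.

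Now let $\bar u$ be the free wave with the data \eqref{resc}. Each $\p Z^\al\bar u$ is a free wave whose data are $O(a)$ in $C^\infty$ and supported in $\{|Rd(x/R)|\le1\}$. Kirchhoff's formula with \eqref{area}, the energy identity and \eqref{Str} give
\[
\|\p Z^\al\bar u\|_{L^\infty L^\infty}\les aR^{1-\gamma}=R^{\ve-\gamma},\qquad
\|\p Z^\al\bar u\|_{L^\infty L^2}+\|\p Z^\al\bar u\|_{L^{2+\ep}L^\infty}\les aR=R^{\ve}.
\]
Therefore
\[
\int_1^\infty\|\p Z^\al\bar u\|_{L^\infty}^pdt\les R^{p\ve-\gamma(p-2-\ep)},\qquad
\|Z^\al Q(\bar u)\|_{L^1L^2}\les R^{(p+1)\ve-\gamma(p-2-\ep)}.
\]
For small $\ep$ both exponents are negative, and so is $\ve-\gamma$. Proposition \ref{stab} applies.
\end{proof}

\section{Blowup and optimality of $p_c(\Sigma)$}\label{S7}

\subsection{Stability of the blowup of a plane wave}

In the variables $(\tau,y,\xi)\in\R\times\R^2\times\R$, consider a symmetric system
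\begin{equation}\label{sys}
\A^0(U)\p_\tau U+\A^1(U)\p_{y_1}U+\A^2(U)\p_{y_2}U+\A^3(U)\p_\xi U=0 .
\end{equation}
Let $U^0(\zeta)$ be smooth and supported in $[-1,0]$. On the range of $U^0$, assume that $\A^0>0$ and that the largest eigenvalue $\la(U)$ of $\A^3$ relative to $\A^0$ is simple and positive. Assume also that $(\A^3-\la\A^0)(U^0)\p_\zeta U^0=0$ and that $\la(U^0)$ is not constant. Then
\[
U=U^0(\zeta),\qquad \xi=X^0(\tau,\zeta):=\zeta+\tau\la(U^0(\zeta))
\]
is a plane simple wave, which breaks at $\tau_*=-1/\min\p_\zeta\big(\la(U^0)\big)\in(0,\infty)$.

\begin{lemma}\label{plane}
Let $\A_j^\al\to\A^\al$ in $C^\infty_{\rm loc}$ be symmetric. There is no sequence $U_j$ of smooth solutions on $\{0\le\tau\le2\tau_*,\ \xi\ge-3\}$ of the systems with coefficients $\A_j^\al$ such that $U_j=0$ for $\xi\ge\la(0)\tau$ and $U_j|_{\tau=0}\to U^0(\xi)$ in $C^\infty_{\rm loc}$.
\end{lemma}

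\begin{proof}
Suppose that such a sequence exists. We take $j$ large and omit it from the notation. All constants are independent of $j$.

\textbf{Step 1. Characteristic coordinates and the bootstrap assumption.}
Let $\la(U,\theta)$ be the largest eigenvalue of $\A^3-\theta_1\A^1-\theta_2\A^2$ relative to $\A^0$. It is simple for small $\theta$ and for $U$ near the range of $U^0$. Introduce the coordinate $\zeta$ by $\xi=X(\tau,y,\zeta)$, where
\begin{equation}\label{eik}
\p_\tau X=\la(U,\nabla_yX),\qquad X|_{\tau=0}=\zeta .
\end{equation}
From now on $\p$ denotes derivatives in $(\tau,y,\zeta)$. Put
\[
J=\p_\zeta X,\qquad P=\A^0\p_\tau+\A^1\p_{y_1}+\A^2\p_{y_2},\qquad B=PX-\A^3 .
\]
By \eqref{eik}, the matrix $B$ is nonnegative, and its kernel is spanned by a unit vector $e=e(U,\nabla_yX)$. We write $V^\perp$ for the component of a vector $V$ orthogonal to $e$. Where $J>0$, the system gives
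\begin{equation}\label{lag}
JPU=B\p_\zeta U,\qquad\text{and hence}\qquad e\cdot PU=0 .
\end{equation}

Fix $L$ larger than $|\p_\theta\la|$ and than all propagation speeds in the $y$ directions. Set
\[
\mathcal O_T=\{0\le\tau<T,\ |y|\le1+L(2\tau_*-\tau),\ -2\le\zeta\le1\}.
\]
Let $W=(U,X)$ and $W^0=(U^0,X^0)$. Let $k$ be a large even integer, to be chosen, and $N=k/2+1$. Let $\bar\tau\le2\tau_*$ be maximal such that on $\mathcal O_{\bar\tau}$ the function $X$ is smooth and
\begin{equation}\label{BA2}
J>0,\qquad |\p^\beta(W-W^0)|\le\ep_1\quad\text{for }|\beta|\le N .
\end{equation}
The small number $\ep_1$ and the constants $c,C$ below are independent of $k$, while $C_k$ may depend on $k$.

Where $J\le\frac12$, the function $J^0=\p_\zeta X^0$ satisfies $\p_\tau J^0=(J^0-1)/\tau\le-1/(8\tau_*)$. So for small $\ep_1$,
\begin{equation}\label{mono}
\p_\tau J+L|\nabla_yJ|\le-c\quad\text{and}\quad|\p_\zeta U|\ge c\qquad\text{where }J\le\tfrac12 .
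\end{equation}
Every point of $\mathcal O_{\bar\tau}$ is joined to $\{\tau=\bar\tau\}$ by a curve in $\mathcal O_{\bar\tau}$ with $\zeta$ constant and $|dy/d\tau|\le L$. Since $J>0$ along this curve,
\begin{equation}\label{Jlow}
J\ge c(\bar\tau-\tau)\qquad\text{on }\mathcal O_{\bar\tau}.
\end{equation}

Let $\tau_1=\tau_*-\varsigma$, where the small number $\varsigma>0$ is chosen last. For large $j$ we have $\bar\tau>\tau_1$, and $W\to W^0$ in $C^\infty(\overline{\mathcal O_{\tau_1}})$. To see this, replace the data by $U^0$ outside a large compact set, periodically in $y$, and use continuous dependence before the breaking time. The modification does not affect the solution on $\mathcal O_{\tau_1}$, by the choice of $L$ and because $B\ge0$. Since $\min J^0|_{\tau=\tau_1}=\varsigma/\tau_*$, \eqref{Jlow} gives
\begin{equation}\label{short}
\bar\tau-\tau_1\le C\varsigma .
\end{equation}

\textbf{Step 2. The top order energy.}
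For $|\al|=k$ introduce
\[
Y_\al=J^{-1}\p^\al X,\qquad V_\al=\p^\al U-Y_\al\p_\zeta U,
\]
and put
\[
\Theta^2=\sum_{|\al|=k}(|V_\al|^2+Y_\al^2),\qquad \Theta_\perp^2=\sum_{|\al|=k}|V_\al^\perp|^2,\qquad
\ell=1+\sum_{|\beta|<k}|\p^\beta U|+\sum_{|\beta|\le k}|\p^\beta X| .
\]
The vector $\Gamma=J^{-1}\p_\zeta U$ is the derivative $\p_\xi U$ in the old coordinates. Differentiating \eqref{sys} in $\xi$ shows that $|(JP-B\p_\zeta)\Gamma|\le C/J$. Using $B\Gamma=PU$, we compute
\[
(JP-B\p_\zeta)V_\al=\Big[(JP-B\p_\zeta)\p^\al U+(\p^\al J)PU-(P\p^\al X)\p_\zeta U\Big]-\p^\al X\,(JP-B\p_\zeta)\Gamma .
\]
The bracket consists exactly of the terms of $\p^\al(JPU-B\p_\zeta U)=0$ which contain $k+1$ derivatives of $W$. In each of the other terms, at most one factor is not bounded by \eqref{BA2}. Write $\p^\al=\p_i\p^{\al-i}$ when $\al_i>0$. Then
\begin{equation}\label{Veq}
\begin{split}
(JP-B\p_\zeta)V_\al&=\sum_i\al_i\big[(\p_iB)\p_\zeta-(\p_iJ)P\big]\p^{\al-i}U+\mathcal R_\al,\\
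|\mathcal R_\al|&\le C(|V_\al|+|Y_\al|)+C_k(J\Theta+\ell).
\end{split}
\end{equation}

The sum in \eqref{Veq} has coefficients of size $k$, so we need its structure. Differentiating $Be=0$ gives $e\cdot(\p_iB)e=0$. Differentiating $e\cdot PU=0$ gives $|e\cdot P\p^{\al-i}U|\le C_k\ell$. Also $|(\p_\zeta U)^\perp|\le CJ$ by \eqref{lag}, so $|(\p^\beta U)^\perp|\le|V_\beta^\perp|+C\ell$ for $|\beta|=k$. Thus the scalar product of the sum with $V_\al$ is at most $C_k\Theta(\Theta_\perp+\ell)$, and
\begin{equation}\label{pair}
\sum_{|\al|=k}\big|V_\al\cdot(JP-B\p_\zeta)V_\al\big|\le C\Theta^2+C_k(\Theta_\perp^2+J\Theta^2+\ell^2).
\end{equation}
Next, \eqref{eik} gives $|(\p_\tau-\p_\theta\la\cdot\nabla_y)\p^\al X|\le C|\p^\al U|+C_k\ell$. Therefore
\begin{equation}\label{Yeq}
\sum_{|\al|=k}\Big(\p_\tau(JY_\al^2)-\operatorname{div}_y\big(JY_\al^2\,\p_\theta\la\big)\Big)\le C\Theta^2+C_k\ell^2 .
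\end{equation}

Define, with the integral taken over the time slice of $\mathcal O_{\bar\tau}$,
\[
E(\tau)=1+\int\exp(\mu\zeta)\Big(J\sum_{|\al|=k}\big(V_\al\cdot\A^0V_\al+Y_\al^2\big)+\sum_{|\beta|<k}|\p^\beta W|^2\Big)dy\,d\zeta .
\]
We integrate \eqref{pair} and \eqref{Yeq} with the weight $\exp(\mu\zeta)$. The lateral boundary terms have the good sign by the choice of $L$. So does the term on $\zeta=-2$, because $B\ge0$. Near $\zeta=1$ we have $U=0$. Integration by parts in $\zeta$ produces on the left the term $\mu\sum V_\al\cdot BV_\al\ge c\mu\Theta_\perp^2$, which absorbs $C_k\Theta_\perp^2$ if $\mu=\mu(k)$ is large. The $\tau$ derivative of $\sum_{|\beta|<k}|\p^\beta W|^2$ is at most $\Theta^2+C_k\ell^2$. By \eqref{Jlow} we arrive at
\[
E'\le C\int\exp(\mu\zeta)\,\Theta^2\,dy\,d\zeta+C_kE\le\Big(\frac{C_*}{\bar\tau-\tau}+C_k\Big)E,
\]
where $C_*$ is independent of $k$. Since $E(0)\le C_k$, it follows that
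\[
\|W\|_{H^k(\mathcal O_\tau)}\le C_k(\bar\tau-\tau)^{-C_*-1}.
\]

\textbf{Step 3. Conclusion.}
For $\tau\ge\tau_*/2$ the domains $\mathcal O_\tau\subset\R^4$ are uniformly Lipschitz. By Sobolev embedding, interpolation and \eqref{BA2},
\[
\|W\|_{C^{N+1}(\mathcal O_\tau)}\le C_k\|W\|_{C^{k-3}(\mathcal O_\tau)}^{1/(k-3-N)}\le C_k(\bar\tau-\tau)^{-1/2},
\]
once $k$ is fixed with $k-3-N\ge2(C_*+1)$. We integrate in $\tau$ from $\tau_1$ and use \eqref{short}. This gives
\[
\|W-W^0\|_{C^N(\mathcal O_{\bar\tau})}\le o(1)+C_k\varsigma^{1/2}\qquad(j\to\infty).
\]
Choose $\varsigma$ small and then $j$ large. The right side is then less than $\ep_1/2$, and $\bar\tau<2\tau_*$.

If $\inf J>0$ on $\mathcal O_{\bar\tau}$, the method of characteristics continues the $C^2$-bounded solution $X$ of \eqref{eik}, together with \eqref{BA2}, beyond $\bar\tau$. This contradicts maximality. Hence $\inf J=0$. By \eqref{mono}, $\p_\xi U=J^{-1}\p_\zeta U$ is then unbounded on a bounded subset of $\{0\le\tau\le2\tau_*,\ \xi\ge-3\}$. This contradicts the smoothness of $U_j$.
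\end{proof}

\subsection{The solution near a flattest point}

\begin{proof}[Proof of Theorem \ref{T2}]
In this proof $a=M\de^{1-\ve}$, with $M=1$ in case (1). Let $\varphi=\phi_0(\cdot,\om_0)$. Fix $c_1>0$ so small that the solution $w^0(q,v)$ of
\begin{equation}\label{w0}
4\p_vw^0+\frac{c_1}{p+1}(\p_qw^0)^{p+1}=0,\qquad w^0(q,0)=\varphi(-q),
\end{equation}
is smooth for $|v|\le30$ and satisfies $c_1|\p_qw^0|^p\le\frac1{10}$. It is supported in $0\le q\le1$. Put $\Lambda=c_1a^{-p}$. If $m=\infty$, replace $m$ by a finite number with $p(1-\ve)<2-2/m$.

Suppose that the theorem fails. Then there is a sequence of parameters with
\begin{equation}\label{seq}
\de\to0,\qquad \Lambda\to\infty,\qquad (\de\sqrt\Lambda)^m/\de\to0,
\end{equation}
for which a smooth solution exists up to the time $1+C_1\de\Lambda$. Here $C_1\ge10$ is a constant depending only on $w^0$, which is fixed in Step 3. In case (2) the sequence is obtained by letting $M\to\infty$ and taking $\de$ small in terms of $M$.

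\textbf{Step 1. Rescaling.}
Place $\om_0$ at the origin, with $K\subset\{x^3\le0\}$. For $y\in\R^2$ set
\[
w(t,y,z)=(a\de)^{-1}\phi(1+\de t,\de\sqrt\Lambda\,y,\de z),\qquad q=t-z,\qquad v=(t+z)/\Lambda .
\]
Then $w=0$ for $q\le0$, and \eqref{eq} takes the two equivalent forms
\begin{gather}
\big(1+c_1\Lambda^{-1}(\p_tw)^p\big)\p_t^2w-\p_z^2w-\Lambda^{-1}\Delta_yw=0,\label{w1}\\
4\p_q\p_vw-\Delta_yw+c_1(\p_tw)^p\p_t^2w=0,\qquad \p_t=\p_q+\Lambda^{-1}\p_v .\label{w2}
\end{gather}
Near the origin, $d(x',x^3)=d(x',0)+x^3f(x)$, where $f$ is smooth, $f(0)=1$ and $d(x',0)=O(|x'|^m)$. By \eqref{seq}, $\de^{-1}d(\de\sqrt\Lambda\,y,\de z)\to z$ in $C^\infty_{\rm loc}$. Hence $(w,\p_tw)|_{t=0}\to(\varphi(z),-\varphi'(z))$ in $C^\infty_{\rm loc}$.

\textbf{Step 2. Convergence to $w^0$.}
We show that $w\to w^0$ in $C^\infty_{\rm loc}(\{0<v<19\})$, in the variables $(q,v,y)$. Let $\tilde w$ solve \eqref{w1} with the data of $w^0+\chi(w-w^0)$, extended periodically in $y$. Here $\chi(y,z)$ is a cutoff equal to $1$ on a large fixed ball. By \eqref{w0}, $w^0$ solves \eqref{w1} up to an error which is $O(\Lambda^{-2})$ with all derivatives and is supported in $0\le q\le1$. For large $N$ let
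\[
E_N(t)=\sum_{|\al|\le N}\big\|(\p_t,\p_z,\Lambda^{-1/2}\nabla_y)\,\p_{t,y,z}^\al(\tilde w-w^0)\big\|_{L^2(dy\,dz)} .
\]
The nonlinear term of \eqref{w1} contains only $t$ derivatives and carries the factor $\Lambda^{-1}$. So, as long as $E_N\le1$, the energy inequality gives
\[
E_N(t)\les E_N(0)+\int_0^t(\Lambda^{-1}E_N+\Lambda^{-2})\,dt' .
\]
Since $E_N(0)\to0$, the solution $\tilde w$ exists for $0\le t\le10\Lambda$, and $E_N\to0$ there. Both $\tilde w$ and $w^0$ vanish for $q\le0$. Thus $\p^\al_{t,y,z}(\tilde w-w^0)\to0$ uniformly for bounded $q$.

Integrating \eqref{w2} in $q$ from $0$ expresses $\p_v\tilde w$ through $t$ and $y$ derivatives of $\tilde w$. By induction on $i$, every $\p_v^i\p^\al_{t,y,z}\tilde w$ is locally bounded on $\{0<v<19\}$, uniformly along the sequence. As $2\p_q=\p_t-\p_z$, we get $\tilde w\to w^0$ in $C^\infty_{\rm loc}$ there.

Finally, the level sets of $q+v+\sqrt{1+|y|^2}$ are spacelike for \eqref{w2} at $\tilde w$, and its sublevel sets in $\{t\ge0,\ q\ge0\}$ are uniformly bounded. By local uniqueness, $w=\tilde w$ on any given compact subset of $\{0<v<19\}$, provided that the ball is large enough. This proves the convergence.

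\textbf{Step 3. Application of Lemma \ref{plane}.}
Put $\tau=\frac{v+q}2-5$ and $\xi=\frac{v-q}2-5$, so that $4\p_q\p_v=\p_\tau^2-\p_\xi^2$. With $U=\p_{\tau,y,\xi}w$, equation \eqref{w2} reads $g^{\al\beta}(U)\p^2_{\al\beta}w=0$, and its coefficients converge in $C^\infty_{\rm loc}$ as $\Lambda\to\infty$. Hence $U$ solves the symmetric system
\[
g^{00}\p_\tau U_0+2g^{0i}\p_iU_0+g^{ij}\p_iU_j=0,\qquad -g^{ij}(\p_\tau U_j-\p_jU_0)=0\quad(i=1,2,3).
\]
Near the range of $\p w^0$ we have $g^{00}>0$ and $(g^{ij})<0$. So $\A^0>0$, and the speeds in the $\xi$ direction are $0$ (twice), one negative number and one positive number.

By \eqref{w0}, $\p w^0$ is a function of $\p_qw^0$, and it is a simple wave of the limit system with speed
\[
\la=\frac{4-c_1(\p_qw^0)^p}{4+c_1(\p_qw^0)^p}>0 .
\]
On $\tau=0$ it is supported in $-1\le\xi\le0$, and $\la$ is not constant there because $\varphi\not\equiv0$. Let $\tau_*$ be its breaking time.

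By Step 2, $U|_{\tau=0}$ converges to the data of this wave in $C^\infty_{\rm loc}(\{\xi\ge-3\})$. Also $U=0$ for $\xi\ge\tau$. The set $\{0\le\tau\le2\tau_*,\ -3\le\xi\le\tau\}$ lies in $0<t<C_1\Lambda$ if $C_1=10+2\tau_*$. So $U$, extended by zero to $\xi\ge\tau$, is smooth on $\{0\le\tau\le2\tau_*,\ \xi\ge-3\}$. This contradicts Lemma \ref{plane}.
\end{proof}

\appendix
\section{Comparison of the outgoing constraints}

Let $\Sigma=\mathbb S^2$ and $p(1-\ve)>1$. Computing $\p_t^2\phi$ from \eqref{eq} and \eqref{sphere}, we find
\[
\de^{\ve}(\p_t+\p_r)^2\phi\big|_{t=1}=2\p_s(\phi_1+\p_s\phi_0)+\de\,\Psi(s,\om),
\]
where $\Psi$ is bounded in $C^\infty$. As a function of $(s,\om)$, the left side is bounded in $C^\infty$, and under \eqref{old} it is $O(\de^2)$ uniformly. By interpolation it is $O(\de)$ in every $C^k$. Integration in $s$ gives $\|\phi_1+\p_s\phi_0\|_{C^{10}}\les\de$. Thus \eqref{old} implies $\eta\les\de^{1-\ve}$, and \eqref{out} holds for small $\de$ with any $\kappa<1-\ve$.

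\end{document}
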